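\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\defi}[1]{{\upshape\sffamily #1}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gr}{\mathbb{G}}
\newcommand{\la}{\lambda}
\newcommand{\oo}{\otimes}
\newcommand{\pd}{\partial}
\newcommand{\lra}{\longrightarrow}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\inv}{\operatorname{inv}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maps*}{Theorem on Maps between Local Cohomology Modules}
\newtheorem*{orbits*}{Theorem on Local Cohomology along the Orbits}
\newtheorem*{main*}{Theorem on Local Cohomology with Determinantal Support}

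\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Raicu--Weyman formula]{A short proof of the Raicu--Weyman formula for local cohomology with determinantal support}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 13D45, 14M12}
\keywords{Local cohomology, determinantal ideals, Bott's theorem}

\begin{abstract}
Raicu and Weyman found, in characteristic zero, the $\GL_m\times\GL_n$--characters of the local cohomology modules of a polynomial ring supported in the $p\times p$ minors of a generic $m\times n$ matrix. We prove their formula for all $m\geq n\geq p\geq 1$ by a short induction on $p$. Deleting a column and taking partial derivatives shows that the natural maps between the local cohomology modules of consecutive determinantal ideals are zero. This reduces the problem to local cohomology along the smooth variety of matrices of a fixed rank, which is read off from Bott's theorem for Grassmannians.
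\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\K$ be a field of characteristic zero, let $m\geq n\geq 1$, and let $S=\K[x_{ik}]$ be the polynomial ring in the entries of a generic $m\times n$ matrix. For $1\leq p\leq n$, the $p\times p$ minors of this matrix generate an ideal $I_p$, and row and column operations act on the local cohomology modules $H^j_{I_p}(S)$. The main theorem of Raicu and Weyman \cite[Thm.~6.1]{RW14} decomposes all these modules into irreducible representations, extending the case $p=n$ treated in \cite{RWW14}. The purpose of this paper is to give a short proof of that theorem.

We use the notation of \cite{RW14}. Thus $S=\Sym(F\oo G)$, where $\dim F=m$ and $\dim G=n$, and the group is $\GL=\GL(F)\times\GL(G)$. The points of $X=\Spec S=F^*\oo G^*$ are bilinear forms on $F\times G$. Let $Z_r\subset X$ be the locus of forms of rank at most $r$, which is cut out by $I_{r+1}$ for $0\leq r<n$, and let $Z_{-1}=\emptyset$. The orbit $O_r=Z_r\setminus Z_{r-1}$ is closed in $U_r=X\setminus Z_{r-1}$, and we put
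\[H^j_{O_r}(S)=H^j_{O_r}(U_r,\mc{O}_{U_r}).\]
For $1\leq r<n$, the inclusion $Z_{r-1}\subset Z_r$ gives a long exact sequence \cite[Prop.~1.9]{Har67}
\begin{equation}\label{eq:les}
\cdots\lra H^j_{I_r}(S)\lra H^j_{I_{r+1}}(S)\lra H^j_{O_r}(S)\lra H^{j+1}_{I_r}(S)\lra\cdots.
\end{equation}
Our starting point is a direct proof that it breaks into short exact sequences.

\begin{maps*}[Theorem~\ref{thm:maps}]
For $1\leq r<n$ and all $j$, the natural map $H^j_{I_r}(S)\to H^j_{I_{r+1}}(S)$ is zero.
\end{maps*}

The statement is known: it appears, with the resulting short exact sequences, in work of L\H{o}rincz and Raicu \cite[\S7]{LR21}, which has the Raicu--Weyman formula among its inputs. Our contribution is a proof that requires no knowledge of the two modules, so that the statement can be used to compute them. The $r\times r$ minors avoiding a given column generate an ideal between $I_{r+1}$ and $I_r$. This forces every partial derivative to act locally nilpotently on the image of the map, which for a torsion module is possible only if it is zero.

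It remains to compute the third term of (\ref{eq:les}), where the singularities of $Z_r$ have been removed. Write $\Z^N_{dom}$ for the set of \defi{dominant weights} $\la=(\la_1\geq\cdots\geq\la_N)\in\Z^N$, write $S_{\la}$ for the corresponding \defi{Schur functor}, and set $|\la|=\la_1+\cdots+\la_N$. If $M^{\bullet}$ is a sequence of rational $\GL$--representations, and $S_{\mu}F\oo S_{\la}G$ has finite multiplicity $a^j_{\mu,\la}$ in $M^j$, then the \defi{character} of $M^{\bullet}$ is the formal sum
\[\sum_{j,\mu,\la}a^j_{\mu,\la}\cdot[S_{\mu}F\oo S_{\la}G]\cdot z^{|\la|}\cdot w^j.\]
The exponent of $z$ is the internal degree, since the grading of $S$ comes from the scalars in $\GL(G)$. We abbreviate $d=m-n$. For $\la\in\Z^n$, not necessarily dominant, and $0\leq s\leq n$, let
\[\la(s)=(\la_1,\ldots,\la_s,\underbrace{s-n,\ldots,s-n}_{d},\la_{s+1}+d,\ldots,\la_n+d)\in\Z^m.\]
Reading $\la_0$ as $\infty$ and $\la_{n+1}$ as $-\infty$, let
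\[W_s=\{\la\in\Z^n_{dom}:\la_s\geq s-n,\ \la_{s+1}\leq s-m\},\qquad h_s(z)=\sum_{\la\in W_s}[S_{\la(s)}F\oo S_{\la}G]\cdot z^{|\la|}.\]
Finally, the \defi{Gauss polynomial} $\binom{a}{b}(q)$ counts by size the partitions that fit in a $b\times(a-b)$ rectangle; it is zero unless $0\leq b\leq a$.

\begin{orbits*}[Theorem~\ref{thm:orbits}]
For $0\leq r<n$, the character of $H^{\bullet}_{O_r}(S)$ is
\[C_r(z,w)=\sum_{s=0}^{r}h_s(z)\cdot w^{(n-r)^2+(n-s)(m-n)}\cdot\binom{n-s}{r-s}(w^2).\]
\end{orbits*}

The methods behind this calculation are borrowed. We filter local cohomology along an orbit by the powers of its ideal, as in Kempf's work on the Grothendieck--Cousin complex \cite{Kem78}. We then project the orbit to a product of two Grassmannians, a fibration which Raicu \cite{Rai16} used to compute Euler characteristics of $\mc{D}$-module direct images. The idea of combining Bott's theorem with a parity argument that rules out cancellation is taken from \cite[\S3]{RW14}.

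Pascal's rule turns the two results above into the main theorem.

\begin{main*}[Raicu--Weyman; Theorem~\ref{thm:main}]
For $1\leq p\leq n$, the character of $H^{\bullet}_{I_p}(S)$ is
\[H_p(z,w)=\sum_{s=0}^{p-1}h_s(z)\cdot w^{(n-p+1)^2+(n-s)(m-n)}\cdot\binom{n-s-1}{p-s-1}(w^2).\]
\end{main*}

The original proof passes through the modules $\Ext^{\bullet}_S(S/I,S)$, for $I$ generated by an irreducible subrepresentation of $S$. It filters $S/I$ using the description of invariant ideals in \cite{dCEP80}, realizes the factors as direct images from products of flag varieties, and applies a duality theorem followed by Bott's theorem along a tower of projective bundles. This also gives the $\Ext$ modules themselves and the regularity of $I$, which we neither use nor reprove. A variant proposed in \cite{RW16} keeps the filtration and the duality, and shortens the calculation by appealing to the characters of the simple equivariant $\mc{D}$-modules, computed in \cite{Rai16}. Perlman \cite[\S4.5]{Per26a} recovers the $\mc{D}$-module composition factors of $H^{\bullet}_{I_p}(S)$ from a much more general theorem on Schubert varieties, proved with Kazhdan--Lusztig theory, mixed Hodge modules and super duality; in \cite{Per26b} he replaces super duality by translation functors. To pass from composition factors to characters one again needs the characters of the simple modules. The proof given here uses none of these results. It relies only on Cauchy's formula, Bott's theorem for Grassmannians, and textbook properties of local cohomology.

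Section~\ref{sec:prelim} states these standard facts. Section~\ref{sec:orbits} contains the calculation along the orbits, and Section~\ref{sec:maps}, which is independent of it, proves the vanishing of the maps. The induction is carried out in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Schur functors and Gauss polynomials {\cite[Ch.~2]{Wey03}}}\label{subsec:schur}

If $\mc{A}$ is a vector bundle of rank $a$ and $\la\in\Z^a_{dom}$, then tensoring $S_{\la}\mc{A}$ with $\det\mc{A}$ adds $1$ to each entry of $\la$, and dualizing replaces $\la$ by $(-\la_a,\ldots,-\la_1)$. If $\mc{B}$ has rank $b\leq a$, then $\det(\mc{A}\oo\mc{B})=(\det\mc{A})^{\oo b}\oo(\det\mc{B})^{\oo a}$, and \defi{Cauchy's formula} \cite[Cor.~2.3.3]{Wey03} reads
\begin{equation}\label{eq:cauchy}
\Sym(\mc{A}\oo\mc{B})=\bigoplus_{\beta_1\geq\cdots\geq\beta_b\geq 0}S_{(\beta,0,\ldots,0)}\mc{A}\oo S_{\beta}\mc{B}.
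\end{equation}

Let $T$ be a set of $a$ integers. For $B\subset T$, let $\inv_T(B)$ be the number of pairs $x<y$ with $x\in T\setminus B$ and $y\in B$. Recording the number of such $x$ for each $y\in B$ gives a bijection from the $b$--element subsets of $T$ to the partitions in a $b\times(a-b)$ rectangle. Since partitions can be transposed, we get
\begin{equation}\label{eq:gauss}
\sum_{B\subset T,\ |B|=b}q^{\inv_T(B)}=\binom{a}{b}(q)=\binom{a}{a-b}(q).
\end{equation}
For $a\geq 1$, separating the subsets according to whether they contain $\max T$ gives \defi{Pascal's rule}
\begin{equation}\label{eq:pascal}
\binom{a}{b}(q)=\binom{a-1}{b}(q)+q^{a-b}\cdot\binom{a-1}{b-1}(q).
\end{equation}

\subsection{Grassmannians and Bott's Theorem {\cite[Ch.~4]{Wey03}}}\label{subsec:bott}

Let $V$ be one of $F,G$, and let $N=\dim V$. The Grassmannian $\Gr(r,V)$ of $r$--dimensional quotients carries the tautological sequence
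\[0\lra\mc{R}_V\lra V\oo\mc{O}\lra\mc{Q}_V\lra 0.\]
If $\nu=(\alpha,\gamma)\in\Z^N$ is the concatenation of $\alpha\in\Z^r_{dom}$ and $\gamma\in\Z^{N-r}_{dom}$, we write $\mc{E}_{\nu}(V)=S_{\alpha}\mc{Q}_V\oo S_{\gamma}\mc{R}_V$. For any $\nu\in\Z^N$ we define the \defi{shifted weight}
\[\wh{\nu}=(\nu_1+n-1,\ \nu_2+n-2,\ \ldots,\ \nu_N+n-N).\]
The shift begins with $n-1$ even when $N=m$; adding a constant to all its entries has no effect on the next statement. An \defi{inversion} of $\wh{\nu}$ is a pair $i<k$ with $\wh{\nu}_i<\wh{\nu}_k$.

\begin{theorem}[Bott {\cite[Cor.~4.1.9]{Wey03}}]\label{thm:bott}
If two entries of $\wh{\nu}$ are equal, then $\mc{E}_{\nu}(V)$ has no cohomology. Otherwise, let $\ell$ be the number of inversions of $\wh{\nu}$, and let $\la\in\Z^N_{dom}$ be such that $\wh{\la}$ is the decreasing rearrangement of $\wh{\nu}$. Then $H^{\ell}(\Gr(r,V),\mc{E}_{\nu}(V))=S_{\la}V$, and the other cohomology groups vanish.
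\end{theorem}

In terms of shifted weights, the definitions of the introduction say the following.
\begin{itemize}
\item[(S1)] For $\nu\in\Z^n$, the sequence $\wh{\nu(s)}$ is $\wh{\nu}$ with the $d$ integers $-1,\ldots,-d$ inserted after its first $s$ entries.
\item[(S2)] A weight $\la\in\Z^n_{dom}$ lies in $W_s$ if and only if the first $s$ entries of $\wh{\la}$ are $\geq 0$ and the others are $<-d$. In particular, the sets $W_s$ are pairwise disjoint.
\end{itemize}

\subsection{Local cohomology {\cite{Har67}}}\label{subsec:loccoh}

Let $Y$ be a smooth closed subvariety of codimension $c$ in a smooth variety $U$, with ideal sheaf $\mc{I}$ and normal bundle $\mc{N}$. By \cite[Thm.~2.8]{Har67},
\begin{equation}\label{eq:limit}
H^j_Y(U,\mc{O}_U)=\varinjlim_t\Ext^j_U(\mc{O}_U/\mc{I}^t,\mc{O}_U).
\end{equation}
For a vector bundle $\mc{V}$ on $Y$, the Koszul complex shows that $\mc{E}xt^i_U(\mc{V},\mc{O}_U)$ is $\det\mc{N}\oo\mc{V}^*$ for $i=c$, and is zero otherwise \cite[\S III.7]{Har66}. The dual of the bundle $\mc{I}^t/\mc{I}^{t+1}=\Sym^t(\mc{N}^*)$ is $\Sym^t\mc{N}$ in characteristic zero, so
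\begin{equation}\label{eq:layers}
\Ext^j_U(\mc{I}^t/\mc{I}^{t+1},\mc{O}_U)=H^{j-c}(Y,\det\mc{N}\oo\Sym^t\mc{N}).
\end{equation}
These identifications are canonical. When $\GL$ acts on the pair $(U,Y)$, they are isomorphisms of rational, hence completely reducible, representations. In the same way, (\ref{eq:les}) is a sequence of rational representations.

We also use the action of partial derivatives on local cohomology, as in \cite{Lyu93}. Let $P$ be a polynomial ring over $\K$. For $I=(f_1,\ldots,f_e)\subset P$, the modules $H^j_I(P)$ are the cohomology of the \v{C}ech complex
\[0\lra P\lra\bigoplus_iP_{f_i}\lra\bigoplus_{i<k}P_{f_if_k}\lra\cdots.\]
Each partial derivative $\pd$ acts on this complex. The induced operators on $H^j_I(P)$ commute with each other, and satisfy $\pd(fu)=(\pd f)u+f\,\pd u$ for $f\in P$ and $u\in H^j_I(P)$. If $I'\subset I$ and we extend a list of generators of $I'$ to one of $I$, then the natural map $H^j_I(P)\to H^j_{I'}(P)$ is induced by the projection of one \v{C}ech complex onto the other. It therefore commutes with $\pd$. The case $I'=I$ shows that the action does not depend on the generators.

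\section{Local cohomology along the orbits $O_r$}\label{sec:orbits}

In this section we fix $0\leq r<n$ and compute the character of $H^{\bullet}_{O_r}(S)$. A form of rank $r$ has a left kernel in $F$ and a right kernel in $G$, and it induces a perfect pairing of the two quotients. Remembering only the quotients defines an equivariant map
\[\pi:O_r\lra\Gr=\Gr(r,F)\times\Gr(r,G).\]

\begin{lemma}\label{lem:pushforward}
The map $\pi$ is affine, $O_r$ is smooth of codimension $c=(m-r)(n-r)$ in $U_r$, and its normal bundle $\mc{N}$ satisfies
\[\pi_*(\det\mc{N}\oo\Sym\mc{N})=\bigoplus_{\nu}\mc{E}_{\nu(r)}(F)\boxtimes\mc{E}_{\nu}(G),\]
where the sum is over the weights $\nu\in\Z^n$ with
\begin{equation}\label{eq:nu}
\nu_1\geq\cdots\geq\nu_r\quad\text{and}\quad r-m\geq\nu_{r+1}\geq\cdots\geq\nu_n.
\end{equation}
\end{lemma}

\begin{proof}
The map $\pi$ identifies $O_r$ with the locus in the total space of $(\mc{Q}_F\oo\mc{Q}_G)^*$ where the determinant is nonzero. Hence $\pi$ is affine, and $\pi_*\mc{O}_{O_r}$ is obtained from $\Sym(\mc{Q}_F\oo\mc{Q}_G)$ by inverting $\det\mc{Q}_F\oo\det\mc{Q}_G$. By (\ref{eq:cauchy}),
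\begin{equation}\label{eq:functions}
\pi_*\mc{O}_{O_r}=\bigoplus_{\alpha\in\Z^r_{dom}}S_{\alpha}\mc{Q}_F\oo S_{\alpha}\mc{Q}_G.
\end{equation}

Among the block matrices $\left(\begin{smallmatrix}M_{11}&M_{12}\\M_{21}&M_{22}\end{smallmatrix}\right)$ with $M_{11}$ invertible of size $r$, the orbit $O_r$ is the graph $M_{22}=M_{21}M_{11}^{-1}M_{12}$. Its tangent space at $\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$ is therefore given by $M_{22}=0$: it consists of the forms that vanish on the product of the two kernels. By homogeneity, restriction of forms to the kernels gives $\mc{N}=\pi^*\mc{K}$, where $\mc{K}=(\mc{R}_F\oo\mc{R}_G)^*$ has rank $c$.

The term indexed by $\beta$ in Cauchy's formula for $\det(\mc{K}^*)\oo\Sym(\mc{K}^*)$ has weight $(\beta,0^d)+((n-r)^{m-r})$ on $\mc{R}_F$ and weight $\beta+((m-r)^{n-r})$ on $\mc{R}_G$, where exponents denote repeated entries. Dualizing each term, and setting $\gamma_i=r-m-\beta_{n-r+1-i}$, we get
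\begin{equation}\label{eq:normal}
\det\mc{K}\oo\Sym\mc{K}=\bigoplus_{\substack{\gamma\in\Z^{n-r}_{dom}\\ \gamma_1\leq r-m}}S_{((r-n)^d,\,\gamma_1+d,\ldots,\gamma_{n-r}+d)}\mc{R}_F\oo S_{\gamma}\mc{R}_G.
\end{equation}
By the projection formula, the sheaf in the lemma is the tensor product of (\ref{eq:functions}) and (\ref{eq:normal}). This is the asserted sum, with $\nu=(\alpha,\gamma)$.
\end{proof}

\begin{theorem}\label{thm:orbits}
The character of $H^{\bullet}_{O_r}(S)$ is
\begin{equation}\label{eq:Cr}
C_r(z,w)=\sum_{s=0}^{r}h_s(z)\cdot w^{(n-r)^2+(n-s)d}\cdot\binom{n-s}{r-s}(w^2).
\end{equation}
\end{theorem}

\begin{proof}
Write $U=U_r$, and let $\mc{I}\subset\mc{O}_U$ be the ideal sheaf of $O_r$. By (\ref{eq:layers}) and Lemma~\ref{lem:pushforward},
\[E^j:=\bigoplus_{t\geq 0}\Ext^j_U(\mc{I}^t/\mc{I}^{t+1},\mc{O}_U)=\bigoplus_{\nu}H^{j-c}\big(\Gr,\mc{E}_{\nu(r)}(F)\boxtimes\mc{E}_{\nu}(G)\big).\]
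We first show that (\ref{eq:Cr}) is the character of $E^{\bullet}$, and then that $H^j_{O_r}(S)\simeq E^j$.

Identify a finite set of integers with the list of its elements in decreasing order. Condition (\ref{eq:nu}) says that $\wh{\nu}=(A,B)$, where $A$ is an arbitrary set of $r$ integers and $B$ is an arbitrary set of $n-r$ integers smaller than $-d$. By (S1),
\[\wh{\nu}=(A,B),\qquad\wh{\nu(r)}=(A,D,B),\qquad\text{where }D=\{-1,\ldots,-d\}\]
($D$ is empty if $m=n$). By Theorem~\ref{thm:bott} and the K\"unneth formula, $\nu$ contributes to $E^{\bullet}$ if and only if $A$ is disjoint from $D\cup B$. Suppose that it is. Define $\la$ by $\wh{\la}=A\cup B$, let $T$ be the set of negative entries of $\wh{\la}$, and write $|T|=n-s$. Then $B\subset T$, so $s\leq r$. Moreover, $\la\in W_s$ by (S2), and $\wh{\la(s)}=A\cup D\cup B$ by (S1). The contribution of $\nu$ is therefore one copy of $S_{\la(s)}F\oo S_{\la}G$.

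The sequence $(A,B)$ has $\inv_T(B)$ inversions. The sequence $(A,D,B)$ has $(r-s)d$ more, formed by the $r-s$ negative elements of $A$ and the elements of $D$. Since $c=(n-r)^2+(n-r)d$, our copy lies in $E^j$ for
\begin{equation}\label{eq:degree}
j=c+(r-s)d+2\inv_T(B)=(n-r)^2+(n-s)d+2\inv_T(B).
\end{equation}
Conversely, fix $s\leq r$ and $\la\in W_s$, and let $T$ be the set of the $n-s$ negative entries of $\wh{\la}$. By (S2), every $(n-r)$--element subset $B\subset T$ arises from exactly one contributing $\nu$ that gives $\la$, namely the one with $A=\wh{\la}\setminus B$. Summing over $B$ by means of (\ref{eq:gauss}) shows that $E^{\bullet}$ has character (\ref{eq:Cr}).

As $\la$ determines $s$, it determines the parity of (\ref{eq:degree}). Thus $E^j$ and $E^{j+1}$ have no irreducible constituent in common. Consider the connecting maps
\[\Ext^j_U(\mc{I}^t/\mc{I}^{t+1},\mc{O}_U)\lra\Ext^{j+1}_U(\mc{O}_U/\mc{I}^t,\mc{O}_U)\]
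of the sequences $0\to\mc{I}^t/\mc{I}^{t+1}\to\mc{O}_U/\mc{I}^{t+1}\to\mc{O}_U/\mc{I}^t\to 0$. The source is a summand of $E^j$, and by induction on $t$ every constituent of the target occurs in $E^{j+1}$. These maps therefore vanish, and we obtain exact sequences
\[0\lra\Ext^j_U(\mc{O}_U/\mc{I}^t,\mc{O}_U)\lra\Ext^j_U(\mc{O}_U/\mc{I}^{t+1},\mc{O}_U)\lra\Ext^j_U(\mc{I}^t/\mc{I}^{t+1},\mc{O}_U)\lra 0.\]
They split as sequences of representations, so (\ref{eq:limit}) gives $H^j_{O_r}(S)\simeq E^j$ as representations.
\end{proof}

\section{Maps between local cohomology modules}\label{sec:maps}

We now show that the first map in (\ref{eq:les}) vanishes. This follows from a general observation, in which the group plays no role.

\begin{lemma}\label{lem:zero}
Let $P=\K[x_1,\ldots,x_N]$, and let $0\neq I'\subset I$ be ideals of $P$. Suppose that for each $i$ there is an ideal $J_i$, generated by polynomials not involving $x_i$, such that $I'\subset J_i\subset I$. Then the natural map $H^j_I(P)\to H^j_{I'}(P)$ is zero for all $j$.
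\end{lemma}

\begin{proof}
Let $M$ be the image of the map. By Section~\ref{subsec:loccoh}, it is stable under each $\pd_i=\pd/\pd x_i$. If $f\neq 0$ does not involve $x_i$, then every element of $P_f$ is killed by a power of $\pd_i$. The \v{C}ech complex shows that the same is true of every element of $H^j_{J_i}(P)$. It is then true of every element of $M$, because the map factors through $H^j_{J_i}(P)$.

Suppose that $M\neq 0$. The operators $\pd_1,\ldots,\pd_N$ commute and are locally nilpotent on $M$, so some $0\neq u\in M$ is killed by all of them. Since $u$ is annihilated by a power of $I'\neq 0$, we can choose a nonzero $g\in P$ of least degree with $gu=0$. Then
\[(\pd_ig)u=\pd_i(gu)-g\,\pd_iu=0,\]
so $\pd_ig=0$ for all $i$, by minimality. In characteristic zero this makes $g$ a nonzero constant, contradicting $u\neq 0$.
\end{proof}

\begin{theorem}\label{thm:maps}
For $1\leq r<n$ and all $j$, the natural map $H^j_{I_r}(S)\to H^j_{I_{r+1}}(S)$ is zero. Consequently, there are exact sequences of $\GL$--representations
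\begin{equation}\label{eq:ses}
0\lra H^j_{I_{r+1}}(S)\lra H^j_{O_r}(S)\lra H^{j+1}_{I_r}(S)\lra 0.
\end{equation}
\end{theorem}

\begin{proof}
Given a variable $x_{ik}$, let $J\subset I_r$ be generated by the $r\times r$ minors that avoid column $k$. These minors do not involve $x_{ik}$. Every $(r+1)\times(r+1)$ minor lies in $J$: expand it along column $k$ if it uses that column, and along any column otherwise. Thus $0\neq I_{r+1}\subset J\subset I_r$, and Lemma~\ref{lem:zero} applies. The sequences (\ref{eq:ses}) now come from (\ref{eq:les}).
\end{proof}

\section{Local cohomology with support in the ideals $I_p$}\label{sec:main}

We can now deduce the formula of Raicu and Weyman for the character $H_p(z,w)$ of $H^{\bullet}_{I_p}(S)$.

\begin{theorem}\label{thm:main}
For $1\leq p\leq n\leq m$,
\[H_p(z,w)=\sum_{s=0}^{p-1}h_s(z)\cdot w^{(n-p+1)^2+(n-s)(m-n)}\cdot\binom{n-s-1}{p-s-1}(w^2).\]
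\end{theorem}

\begin{proof}
Since $Z_0=O_0$, the case $p=1$ is the case $r=0$ of Theorem~\ref{thm:orbits}. Assume the formula for $p=r$, where $1\leq r<n$. By (\ref{eq:ses}) and Theorem~\ref{thm:orbits}, the multiplicities in $H^{\bullet}_{I_{r+1}}(S)$ are finite, and
\[H_{r+1}(z,w)=C_r(z,w)-w^{-1}\cdot H_r(z,w).\]
Because $(n-r+1)^2-1=(n-r)^2+2(n-r)$, the right side equals
\[\sum_{s=0}^{r}h_s(z)\cdot w^{(n-r)^2+(n-s)(m-n)}\cdot\left[\binom{n-s}{r-s}(w^2)-w^{2(n-r)}\cdot\binom{n-s-1}{r-s-1}(w^2)\right].\]
By Pascal's rule (\ref{eq:pascal}), the expression in brackets is $\binom{n-s-1}{r-s}(w^2)$. This is the formula for $p=r+1$.
\end{proof}

\end{document}
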